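# NFA = FNFA in every dimension: a short proof from Dickson's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponsardin and Salo recently proved that nondeterministic picture-walking automata gain no power from being allowed to leave the picture, in any dimension. We give a short elementary proof. The simulating automaton has three rules. Its finite control stores a linear set of offsets, each of which leads to a position that the original automaton could have reached. The only result quoted without proof is Dickson's lemma.

## 1. Introduction

Fix $d\ge1$, a finite alphabet $\Sigma$, and a blank symbol $\#\notin\Sigma$. A *picture* is a map $b:\mathbb Z^d\to\Sigma\cup\{\#\}$ whose non-blank cells form a box $B=\prod_{i=1}^d[1,n_i]$, with all $n_i\ge1$.

An *automaton* has a finite state set $Q$, sets of initial and final states, and finitely many transitions $(q,\sigma,m,q')$ with $m\in\mathbb Z^d$. Such a transition leads from the *configuration* $(q,p)$ to $(q',p+m)$ when $b(p)=\sigma$. A *run* is a finite sequence of consecutive steps. It is *accepting* if it starts in an initial state at $(1,\dots,1)$ and ends in a final state.

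As an FNFA (frameless NFA), the automaton accepts $b$ if it has an accepting run. As an NFA, it accepts $b$ if it has an accepting run that stays in the *frame* $B+\{-1,0,1\}^d$.

**Theorem** (Ponsardin and Salo [7]). *For every $d\ge1$, NFAs and FNFAs accept the same languages of $d$-dimensional pictures.*

We allow the given automaton any finite set of moves. The NFA we construct uses only the standard moves $0,\pm e_1,\dots,\pm e_d$, and never attempts to leave the frame.

### Previous work

Rosenfeld [8] proved the case $d=1$ and left $d=2$ open. Salo [9] settled $d=2$, using a result of Kari and Moore [4]. Higher dimensions were left open in [5] and settled in [7], which contains the only general proof known to me.

That proof first straightens paths far from the picture. It does so using lexicographically minimal paths, lexicographically minimal decompositions and commutation of words. It then bounds the lengths of their "good crossed half-space sequences". Finally, it builds a sequence of NFAs by induction. Each is extracted, by Parikh's theorem and the Steinitz lemma, from a pushdown automaton that simulates the previous one.

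### What is new

The contribution here is a simpler proof of the same theorem.

- One automaton with three rules replaces the inductive construction. Its soundness follows from a single invariant.
- Pushdown automata, Parikh's theorem and the Steinitz lemma are not needed. The automaton processes one repeated cycle at a time, and each set it stores lies in a single orthant.
- Good half-space sequences are replaced by the fact that an arithmetic progression cannot return to a half-space it has left.
- Straightening follows from minimizing one integer, with no lexicographic order or word equations.

Three ideas are taken from [7]: moving copies of a cycle along a path, letting the face that stops the head select the next half-space, and keeping a bounded offset in the finite control. No result of [7] is used. Linear sets of reachable points, and paths made of a few repeated cycles, are also familiar from vector addition systems [3, 6].

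We use **Dickson's lemma** [1] in this form: *every subset of $\mathbb N^r$ has finitely many minimal elements in the coordinatewise order.* Here $0\in\mathbb N$.

## 2. Routine reductions

Every NFA can be simulated by an FNFA. After each move, the FNFA guesses $u\in\{-1,0,1\}^d$, moves by $u$, checks that the cell is non-blank, and moves back. This verifies that the run stays in the frame.

For the converse, fix an FNFA $A$. Call the $2d$ vectors $\pm e_i$ *directions*. We may make two assumptions.

- *Every move of $A$ is zero or a direction.* Split longer moves using new states that ignore the symbol read.
- *Every accepting run ends in $B$.* From an old final state, let $A$ wander freely. Let it enter the only new final state, without moving, on reading a non-blank symbol.

Put $k=|Q|$, and measure distances and norms in $\ell^\infty$. Let
$$X=\prod_{i=1}^d[1-k,\;n_i+k]$$
be the box of points within distance $k$ of $B$. For a direction $h$, define the half-spaces
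$$H_h=\{x\in\mathbb Z^d:h\cdot x\ge0\},\qquad O_h=\{p\in\mathbb Z^d:h\cdot p\ge\max_{z\in X}h\cdot z\}.$$
The union of the $O_h$ is the set of points at distance at least $k$ from $B$. For $z\in X$,
$$z+h\notin X\iff z\in O_h\iff O_h=z+H_h.\tag{1}$$

It suffices to simulate $A$ by a finite automaton whose head $z$ stays in $X$ and which can sense, for each direction $h$, whether $z+h\in X$.

Indeed, an NFA can imitate such a machine. It keeps its real head at the cell $\pi(z)\in B$ obtained by clamping each $z_i$ to $[1,n_i]$, and stores $o=z-\pi(z)\in[-k,k]^d$. The symbol $b(z)$ is blank if $o\ne0$, and is under the real head otherwise. Also, $z+h\notin X$ exactly when $h\cdot o=k$. To move $z$ by $h$, the NFA adds $h$ to $o$ if $h\cdot o\ne0$. Otherwise it steps by $h$, and if it finds a blank there, it steps back and adds $h$ to $o$.

## 3. Two lemmas

### Cones

A *linear set* is a set $a+\mathbb Nv_1+\dots+\mathbb Nv_r\subseteq\mathbb Z^d$ with $r\ge0$. A *semilinear set* is a finite, possibly empty, union of linear sets.

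Call a linear set a *cone* if it lies in one closed orthant. Then $a$ and all the $v_i$ lie in that orthant too. Let $\mathcal C_s$ be the family of cones that can be written with $a$ and all $v_i$ of norm at most $s$. This family is finite, since repeated generators can be dropped. It contains $\{0\}$.

**Lemma 1.**

(a) *If $T$ is semilinear, so is $T\cap H_h$. Hence every semilinear set is a finite union of cones.*

(b) *If $0\ne x\in D\in\mathcal C_s$, there are a direction $h$ and a cone $D'\in\mathcal C_s$ such that $h\cdot x>0$ and $x\in h+D'\subseteq D$.*

*Proof.* (a) This is classical [2], but we include the argument. We may assume $T=a+\sum_i\mathbb Nv_i$. The points of $T\cap H_h$ are the points $a+\sum_i\lambda_iv_i$ where $(\lambda,t)\in\mathbb N^{r+1}$ solves
$$t-\sum_i\lambda_i\,(h\cdot v_i)=h\cdot a.$$
Let $M$ be the set of minimal solutions, and $M_0$ the set of minimal nonzero solutions of the homogeneous equation. Both are finite by Dickson's lemma. From any solution we can subtract an element of $M$, and then elements of $M_0$ until nothing is left. So the solution set is $M+\sum_{\mu\in M_0}\mathbb N\mu$, and its affine image $T\cap H_h$ is semilinear.

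For the second claim, intersect with each of the $2^d$ orthants. Each is an intersection of $d$ half-spaces $H_h$.

(b) Write $D=a+\sum_i\mathbb Nv_i$ with all norms at most $s$. If $a=0$, replace $a$ by a nonzero $v_i$ used in a representation of $x$. This gives a cone in $\mathcal C_s$ that contains $x$ and lies in $D$. So we may assume $a\ne0$.

Choose $h$ with $h\cdot a>0$. Since $x-a$ lies in the orthant containing $D$, we have $h\cdot x\ge h\cdot a>0$. The vector $a-h$ lies in the same orthant and has norm at most $s$, so $D'=D-h$ works. ∎

### Straightening

Let $G$ be the directed multigraph on $Q$ whose edges are the transitions of $A$ that read $\#$. We write paths in $G$ as words of edges. A *cycle* is a nonempty closed path. The *displacement* of a path is the sum of its moves.

A *motif* is a single edge or a cycle of length at most $k$. A *block* is a path $c^\ell$, where $c$ is a motif and $\ell\ge1$. Thus $\ell=1$ unless $c$ is a cycle. Let $g$ be the number of motifs that are cycles, and put $K=k(g+1)$.

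The *interior* positions of a run of length $N$ are those at times $1,\dots,N-1$.

**Lemma 2.** *Let $\mathcal R\neq\emptyset$ be the set of all runs of a given length $N\ge2$ between two given configurations. If no run in $\mathcal R$ has an interior position in $X$, then some run in $\mathcal R$ is a product of at most $K$ blocks.*

*Proof.* The interior positions of these runs are at distance more than $k$ from $B$, so their endpoints are at distance at least $k$. Every run in $\mathcal R$ is therefore a path in $G$, and so a product of blocks. Choose a run in $\mathcal R$ and a factorization of it with the fewest possible blocks.

*No cycle is the motif of two blocks.* Otherwise the run is $\alpha\,c^i\beta\,c^j\gamma$, where $c^i$ and $c^j$ are these blocks. Replace the factor $\beta c$ by $c\beta$. This gives a path $\alpha\,c^{i+1}\beta\,c^{j-1}\gamma$ in $G$ with the same length, end states and displacement.

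Only positions along the new factor $c\beta$ have changed. Each is within distance $k$ of a position along the old $\beta$, counting its endpoints. Those old positions are interior, so the new ones avoid $B$. Hence the new path is again a run in $\mathcal R$, and the hypothesis applies to it too. After $j$ such exchanges one block has disappeared, a contradiction.

*Among any $k$ consecutive blocks, one has a cycle as its motif.* Otherwise they are $k$ single edges, none of them a loop. Some state repeats along them, so two or more consecutive ones form a cycle of length at most $k$. Merging these into one block is again a contradiction.

There are thus at most $g$ cycle blocks, and fewer than $k(g+1)$ blocks in all. ∎

## 4. The simulator

A configuration of the simulator $S$ is a triple $(q,D,z)$. Here $z\in X$ is the head position, while the state $q\in Q$ and the cone $D$ are held in the finite control. We say that $(q,D,z)$ *covers* the configurations $(q,p)$ of $A$ with $p\in z+D$.

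The idea is to postpone movement. When $A$ travels far away, $S$ waits on a face of $X$ and updates $D$. Later it walks towards a point of $z+D$.

For a direction $h$ and a motif $c$ with displacement $v$, define
$$\Phi_{c,h}(D)=\{\,x+\ell v\;:\;x\in D\cap H_h,\ \ c^\ell\text{ is a block},\ \ x+(\ell-1)v\in H_h\,\}.$$
These are the offsets reached from $D$ by repeating $c$, with every repetition starting in $H_h$. This set equals
$$\big(((D\cap H_h)+\mathbb Nv)\cap H_h\big)+v$$
if $c$ is a cycle, and $(D\cap H_h)+v$ otherwise. By Lemma 1(a), it is a finite union of cones.

There are finitely many motifs and directions, and each $\mathcal C_s$ is finite. We can therefore choose integers $0=s_0\le s_1\le s_2\le\cdots$ such that
$$D\in\mathcal C_{s_t}\quad\Longrightarrow\quad\text{every }\Phi_{c,h}(D)\text{ is a union of members of }\mathcal C_{s_{t+1}}.\tag{2}$$
These integers depend only on $A$.

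Put $\mathcal C=\mathcal C_{s_{2dK}}$. The state set of $S$ is the finite set $Q\times\mathcal C$. Its initial and final states are the pairs $(q,\{0\})$ with $q$ initial and final, respectively. It has three rules, in which all cones belong to $\mathcal C$.

1. **Copy.** $(q,\{0\},z)\to(q',\{0\},z+m)$, if $(q,b(z),m,q')$ is a transition of $A$ and $z+m\in X$.
2. **Walk.** $(q,D,z)\to(q,D',z+u)$, if $u$ is zero or a direction, $z+u\in X$, and $u+D'\subseteq D$.
3. **Launch.** $(q,D,z)\to(q',D',z)$, if $D'\subseteq\Phi_{c,h}(D)$ for some motif $c$ from $q$ to $q'$ and some direction $h$ with $z+h\notin X$.

The set inclusions do not involve the picture, so they are built into a finite transition table. By Section 2, it remains to show that $S$ and $A$ accept the same pictures.

## 5. Proof of the theorem

### If $S$ accepts, so does $A$

We claim that, throughout a run of $S$ from an initial configuration, *every covered configuration is reachable by $A$*. This holds initially, and Copy preserves it. Walk preserves it because it can only shrink the covered set.

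Consider a Launch. Every newly covered position has the form $z+x+\ell v$, with $x$ and $\ell$ as in the definition of $\Phi_{c,h}(D)$. The configuration $(q,z+x)$ was covered before, so it is reachable.

By (1), both $z+x$ and $z+x+(\ell-1)v$ lie in the half-space $O_h$. Hence so does $z+x+jv$ for every $0\le j<\ell$. These points are at distance at least $k$ from $B$, and $c$ has at most $k$ steps. A copy of $c$ started at any of them therefore reads only blanks. So $A$ can follow $c^\ell$ from $(q,z+x)$ to $(q',z+x+\ell v)$, which proves the claim.

A final configuration of $S$ covers a final configuration of $A$. Hence $A$ accepts whenever $S$ does.

### If $A$ accepts, so does $S$

**Lemma 3.** *Suppose $(q,D,z)$ covers $(q,p)$, where $D\in\mathcal C_s\subseteq\mathcal C$.*

(a) *If $p\in X$, then $S$ can walk to $(q,\{0\},p)$.*

(b) *If $p$ is at distance at least $k$ from $B$, then $S$ can walk to some $(q,D',z')$ that covers $(q,p)$, with $D'\in\mathcal C_s$ and with $z'$ and $p$ in a common half-space $O_h$.*

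*Proof.* While $z\ne p$, apply Lemma 1(b) to $x=p-z$. If the resulting $h$ satisfies $z+h\in X$, make the corresponding Walk step. This keeps $(q,p)$ covered, keeps the cone in $\mathcal C_s$, and decreases $\|p-z\|_1$. The process therefore stops, in one of two ways.

- The head is blocked: $z+h\notin X$ and $h\cdot(p-z)>0$. Then $z,p\in O_h$ and $p\notin X$. So (b) holds and (a) does not apply.
- The head reaches $z=p$. Then (b) is immediate. Since $0$ belongs to the current cone, a Walk with $u=0$ and $D'=\{0\}$ gives (a). ∎

Accepting runs of $A$ begin and end in $B\subseteq X$, so the following claim completes the proof.

**Claim.** *If $A$ has a run from $(q,x)$ to $(q',y)$ with $x,y\in X$, then $S$ has a run from $(q,\{0\},x)$ to $(q',\{0\},y)$.*

*Proof.* Induct on the length $N$ of the run. The case $N=0$ is trivial, and $N=1$ is Copy. Let $N\ge2$. If some run of length $N$ between these configurations has an interior position in $X$, split it there and apply the induction hypothesis twice.

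Otherwise, Lemma 2 gives such a run made of at most $K$ blocks. All its positions are at distance at least $k$ from $B$. We follow it block by block, using at most $2d$ Launches per block. The cone starts as $\{0\}\in\mathcal C_{s_0}$, and after $t$ Launches it will lie in $\mathcal C_{s_t}$.

Consider a block $c^\ell$ starting at position $p_0$. Let $v$ be the displacement of $c$, and put $p_j=p_0+jv$. Suppose $S$ covers the configuration reached after $i<\ell$ copies of $c$, whose position is $p_i$. Proceed as follows.

1. By Lemma 3(b), walk until the head $z$ and the point $p_i$ lie in a common half-space $O_h$. Let $D$ be the current cone. By (1), $z+h\notin X$ and $O_h=z+H_h$.
2. Let $j$ be the largest index with $i\le j<\ell$ and $p_j\in O_h$. Then $p_i-z\in D\cap H_h$ and $p_j-z\in H_h$, so $p_{j+1}-z\in\Phi_{c,h}(D)$.
3. By (2), Launch to a cone in the next family $\mathcal C_{s_{t+1}}$ that contains $p_{j+1}-z$. Now $S$ covers the configuration reached after $j+1$ copies of $c$.

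Repeat until the block is finished. None of $p_{j+1},\dots,p_{\ell-1}$ lies in $O_h$, so the direction $h$ is never used again in this block. The block therefore takes at most $2d$ Launches.

The whole run takes at most $2dK$ Launches, so every cone used belongs to $\mathcal C$. At the end $S$ covers $(q',y)$, and Lemma 3(a) takes it to $(q',\{0\},y)$. ∎

Thus $S$ and $A$ accept the same pictures, and NFA = FNFA in every dimension. ∎
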